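# A one-lemma proof of the 7/10-approximation for Maximum Outerplanar Subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Călinescu, Kaul and Kudarzi gave a polynomial-time 7/10-approximation algorithm for Maximum Outerplanar Subgraph. We replace their analysis by two applications of one short lemma: among any $k$ bounded faces of an outerplane graph, at least $k/2$ form a cactus. In a separate final section, we combine the same lemma with a standard exchange step to obtain the better ratio 5/7.

## 1. Introduction

Maximum Outerplanar Subgraph is the following NP-hard problem: given a simple graph $G$, find an outerplanar subgraph with as many edges as possible. A spanning forest is a 1/2-approximation. Călinescu, Fernandes, Finkler and Karloff [1] obtained the ratio 2/3 by computing a maximum triangular cactus. Călinescu, Kaul and Kudarzi [2] added a greedy phase with 4-cycles and proved the following.

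**Theorem 1** ([2]). *Maximum Outerplanar Subgraph has a polynomial-time 7/10-approximation algorithm.*

To my knowledge, 7/10 is the best ratio previously known, and the proof in [2] is the only one. It rests on two inequalities. Suppose an optimal solution has $t$ triangular and $s$ quadrilateral bounded faces, and the algorithm selects $r$ triangles and $c$ four-cycles. Then
$$t\le 2r \qquad\text{and}\qquad t+s\le 4r+6c .$$
In [2] these have separate proofs, each several pages long.

- The first (Lemma 2 and Corollary 4 there) is a simultaneous induction on three statements about 2-connected graphs. It splits into cases by the length of a face and the parities of the pieces.
- The second (in Claim 6 there) restricts the optimum to each component of the computed cactus and decomposes the result into components and blocks. It then counts two types of triangles and three types of quadrilaterals.

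**What is new.** We show that both inequalities are instances of one fact, Lemma 2 below. It extends the cactus bounds of [1, 2] from the triangular faces to an arbitrary set of faces of arbitrary lengths. This more general statement survives contraction, so it has a short induction with no parity cases. It also makes the second argument of [2] unnecessary, since $t+s\le 4r+6c$ now follows by counting the edges of a forest.

Sections 2–4 contain the complete proof of Theorem 1, for the same algorithm as in [2]. Section 5, which that proof does not use, improves the ratio to 5/7.

Apart from textbook facts, the proof uses one external result. As in [1, 2], it serves only to implement the first step of the algorithm.

**Graphic matroid parity** (Lovász [7]; see also [4]). *Given a multigraph whose edges are partitioned into pairs, one can find in polynomial time a largest collection of pairs whose union is a forest.*

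## 2. The algorithm

Let $G=(V,E)$ and $n=|V|$. We treat components separately, so we may assume that $G$ is connected and $n\ge3$.

Let $\mathcal A$ be a family of nonempty subsets of $V$. Its *incidence graph* is the bipartite graph on $V\sqcup\mathcal A$ that joins each set to its elements. We call $\mathcal A$ *acyclic* if this graph is a forest. The *components* of $\mathcal A$ are the classes into which the components of the incidence graph partition $V$, singletons included.

We apply these terms to edges, cycles and polygons through their vertex sets. Thus an acyclic family of cycles is a cactus, not necessarily connected. The incidence graph has $n+|\mathcal A|$ nodes and $\sum|A|$ edges, so the basic properties of forests give:

- **(F1)** $\mathcal A$ is acyclic if and only if it has exactly $n-\sum_{A\in\mathcal A}(|A|-1)$ components.
- **(F2)** Adding a set to an acyclic family keeps it acyclic if and only if the elements of the set lie in distinct components.

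**Algorithm** ([2]).

1. Find a largest acyclic family of triangles of $G$. Let $r$ be its size.
2. Add 4-cycles of $G$ one at a time, keeping the family acyclic, for as long as possible. Let $c$ be the number added, and $\mathcal M$ the resulting family.
3. Add edges of $G$ in the same way, and output the union of the family.

Step 1 is an instance of graphic matroid parity. Represent each triangle by its own copies of two of its edges. By (F1), $j$ triangles are acyclic exactly when their $2j$ representing edges form a forest. Steps 2 and 3 take polynomial time by enumeration.

(In [2], Step 2 allows only induced 4-cycles. This makes no difference, since a chord of an addable 4-cycle would give a triangle that could be added in Step 1.)

The blocks of the output are the chosen cycles and edges, so the output is outerplanar. Since $G$ is connected, the final family has one component, and (F1) gives $\sum(|A|-1)=n-1$. A member $A$ has $|A|-1$ edges, plus one more if it is a cycle. Hence the number of edges in the output is
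$$\mathrm{alg}=n-1+r+c .$$

## 3. The lemma

A *polygon* will mean the convex hull of at least three points of a fixed circle. By considering a separating line, we see that two polygons $P$ and $Q$ have disjoint interiors if and only if

$(*)$ all vertices of $Q$ lie on one closed arc between consecutive vertices of $P$.

**Lemma 2.** *Among any $k$ polygons with pairwise disjoint interiors, at least $k/2$ form an acyclic family.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial.

Let $I$ be a shortest closed arc that contains all vertices of one of the polygons, say $P$. The ends $u,w$ of $I$ are vertices of $P$. By $(*)$ and the minimality of $I$, every other polygon has its vertices on the complementary closed arc, so it can meet $I$ only in $u$ and $w$. At most one of these other polygons contains both $u$ and $w$, since two would overlap next to the chord $uw$. Discard that polygon, if it exists.

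Set $P$ aside and shrink $I$ to a single point $z$, preserving the cyclic order. At least $k-2$ polygons remain. Each had at most one vertex in $I$, so its vertices stay distinct, and $(*)$ still holds for every pair. By induction, at least $k/2-1$ of the resulting polygons form an acyclic family.

Now undo the shrinking and add $P$ to this family. In the incidence graph, the node $z$ is replaced by the star formed by $P$ and its vertices, and each edge at $z$ is reattached to $u$ or $w$. Replacing a node of a forest by a tree gives a forest. So we have an acyclic family of at least $k/2$ polygons. ∎

## 4. Proof of Theorem 1

Let $H$ be a spanning outerplanar subgraph of $G$ with the maximum number of edges, $\mathrm{opt}$. Draw $H$ in the usual way, with its vertices on a circle and its edges as non-crossing chords. Its bounded faces are then polygons with disjoint interiors, each bounded by a cycle of $G$.

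Let $t$, $s$ and $p$ count the bounded faces with three, four, and at least five vertices. Then
$$\mathrm{opt}\le n-1+t+s+p,\qquad t+2s+3p\le n-2. \tag{1}$$
The first inequality follows from Euler's formula. The second compares angle sums: a $j$-gon has angle sum $(j-2)\pi$, and the faces lie without overlap in the convex $n$-gon spanned by $V$.

**Apply Lemma 2 to the $t$ triangles.** Since Step 1 finds a largest acyclic family of triangles,
$$t\le 2r. \tag{2}$$

**Apply Lemma 2 to the $t+s$ triangles and quadrilaterals.** We obtain an acyclic family $\mathcal K$ of at least $(t+s)/2$ of them. By Steps 1 and 2, no triangle or 4-cycle of $G$ can be added to $\mathcal M$. So by (F2), each member of $\mathcal K$ has two vertices in the same component of $\mathcal M$.

Choose one such pair from each member. Since $\mathcal K$ is acyclic, these pairs are the edges of a forest on $V$ with $n-|\mathcal K|$ components. Each of these components lies inside one of the $n-2r-3c$ components of $\mathcal M$. Hence $|\mathcal K|\le 2r+3c$, and
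$$t+s\le 4r+6c. \tag{3}$$

Combining (1), (2) and (3),
$$
\begin{aligned}
7\,\mathrm{opt}&\le 7(n-1)+3(t+2s+3p)+3t+(t+s)\\
&\le 10(n-1)+10r+6c\\
&\le 10\,\mathrm{alg}.
\end{aligned}
$$
This proves Theorem 1. ∎

**Tightness.** The following example from [2] shows that the ratio of this algorithm is exactly 7/10. Take a triangulated $m$-gon with $m$ odd, and join the ends of each side by a new path of length three. This graph is outerplanar, with $3m$ vertices and $5m-3$ edges. Its only triangles are the $m-2$ in the $m$-gon.

By Lemma 2 and (F1), Step 1 selects $(m-1)/2$ triangles and joins all vertices of the $m$-gon into one component. Every 4-cycle contains at least two of these vertices, so $c=0$. Thus $\mathrm{alg}=(7m-3)/2$, and $\mathrm{alg}/\mathrm{opt}\to7/10$.

## 5. A further consequence: the ratio 5/7

The proof of (3) only compares $\mathcal M$ with another acyclic family of short cycles. A better packing procedure therefore gives a better ratio, with no further facts about outerplanar graphs.

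**Theorem 3.** *Maximum Outerplanar Subgraph has a polynomial-time 5/7-approximation algorithm.*

Replace Step 2 by the following.

> **2′.** For as long as possible, add one cycle to the family or exchange one member for two cycles, so that it remains an acyclic family of triangles and 4-cycles of $G$.

Each round enlarges the family by one. So there are fewer than $n$ rounds, and each takes polynomial time by enumeration. Let $\mathcal M$ be the resulting family, and put
$$q=|\mathcal M|,\qquad \rho=\sum_{D\in\mathcal M}(|D|-1).$$

Exchanges of this kind are standard in set packing [5] and matroid parity [3, 6]. The next lemma follows the usual pattern of their analysis, and I claim no novelty for it.

**Lemma 4.** *Every acyclic family $\mathcal K$ of triangles and 4-cycles of $G$ satisfies $2|\mathcal K|\le\rho+q$.*

*Proof.* For a cycle $C$, let $W_C\subseteq\mathbb R^V$ be spanned by the differences $e_u-e_v$ of unit vectors with $u,v\in C$. It has dimension $|C|-1$. For any family of cycles, the sum of these spaces has dimension $n$ minus the number of components. So by (F1), the family is acyclic exactly when the sum is direct. In particular, $W=\bigoplus_{D\in\mathcal M}W_D$ has dimension $\rho$.

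Choose a basis $B_C$ of $W_C$ for each $C\in\mathcal K$. These bases are disjoint, and their union $B$ is independent. Let $B_0$ be a maximal subset of $B$ that is independent modulo $W$. Then $B\subseteq W\oplus\operatorname{span}B_0$. The projection $\pi$ of this direct sum onto $W$ maps $B\setminus B_0$ to independent vectors, so $|B\setminus B_0|\le\rho$.

Every $B_C$ has a vector outside $B_0$, since otherwise $C$ could be added to $\mathcal M$. Let $L$ be the set of vectors that are the only vector of their $B_C$ outside $B_0$. Then $2|\mathcal K|-|L|\le|B\setminus B_0|\le\rho$, so it suffices to show that $|L|\le q$.

Suppose $|L|>q$. Then $\pi(L)$ consists of more than $q$ independent vectors in a direct sum of $q$ spaces. So for some $D\in\mathcal M$, their $W_D$-parts span a space of dimension at least two. Choose $b,b'\in L$ whose projections have independent $W_D$-parts, say $b\in B_C$ and $b'\in B_{C'}$. By the definition of $L$, we have $C\ne C'$.

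The set $B_0\cup\{b,b'\}$ contains $B_C\cup B_{C'}$ and is independent modulo $\bigoplus_{D'\in\mathcal M\setminus\{D\}}W_{D'}$. Hence $D$ can be exchanged for $C$ and $C'$. This contradicts the termination of Step 2′. ∎

*Proof of Theorem 3.* As in Section 2, the output is outerplanar and has $\mathrm{alg}=n-1+q$ edges. Inequalities (1) and (2) still hold.

The sum defining $\rho$ equals $2r$ after Step 1. Each of the $q-r$ rounds of Step 2′ raises it by at most $3+3-2=4$, so $\rho\le4q-2r$. Lemmas 2 and 4 now give
$$t+s\le\rho+q\le5q-2r.$$
Since $r\le q$,
$$
\begin{aligned}
5\,\mathrm{opt}&\le5(n-1)+2(t+2s+3p)+2t+(t+s)\\
&\le7(n-1)+2r+5q\\
&\le7\,\mathrm{alg}. \qquad ∎
\end{aligned}
$$
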